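\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathcal{T}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\dd{\mathop{}\!\mathrm{d}}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{frontmatter}
\title{Short proofs of well-posedness and smoothing for a doubly nonlinear fractional $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two leading theorems of Collier and Hauer on the Dirichlet problem for $u_t+(-\Delta_p)^s\varphi(u)+f(\cdot,u)=g$ in an arbitrary open set. Well-posedness and comparison in $L^1$ come from one minimization and one inequality of Kato type, and the domain of the operator is dense with no regularity assumption on $\varphi$. The $L^\ell-L^\infty$ estimate for $\varphi(u)=|u|^{m-1}u$ is obtained by following the largest average of $|u|$ over sets of a volume that shrinks to zero. This needs neither a Sobolev inequality nor a De Giorgi or Moser iteration, and it works for all $m>0$. The original statements require three corrections, each of which is shown to be necessary.
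\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

\subsection{Introduction}

Fix an open set $\Omega\subseteq\R^d$, $d\ge1$, and numbers $1<p<\infty$, $0<s<1$, $0<T<\infty$. We study the problem
\begin{equation}\label{eq:P}
\begin{cases}
u_t+(-\Delta_p)^s\varphi(u)+f(\cdot,u)=g&\text{in }\Omega\times(0,T),\\
u=0&\text{in }(\R^d\setminus\Omega)\times(0,T),\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
with $u_0\in L^1$ and $g\in L^1(0,T;L^1)$. Here $L^q=L^q(\Omega)$, $L^{1\cap\infty}=L^1\cap L^\infty$, and functions on $\Omega$ are extended by zero. The standing hypotheses are that
\begin{equation}\label{hyp:phi}
\varphi\in C(\R)\text{ is strictly increasing},\qquad\varphi(0)=0,
\end{equation}
and that $f$ is measurable in $x$ and satisfies, for some $\omega\ge0$,
\begin{equation}\label{hyp:f}
f(x,0)=0,\qquad|f(x,r)-f(x,\hat r)|\le\omega|r-\hat r|
\end{equation}
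for a.e.\ $x\in\Omega$ and all $r,\hat r\in\R$. We write $F(u)=f(\cdot,u)$. Powers of signed numbers are odd, so that $r^m=|r|^{m-1}r$.

Existence theory for \eqref{eq:P} was developed for $p=2$ by de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{dPQRV}, for $\varphi(r)=r$ by Maz\'on, Rossi and Toledo \cite{MRT}, and for certain powers $m<1$ on bounded domains by Giacomoni, Gouasmia and Mokrane \cite{GGM}. Collier and Hauer \cite{CH} treated the general problem. Their well-posedness proof rests on the theory of completely accretive operators \cite{BC} and on results about compositions of such operators with $\varphi$ from \cite{CoH}. For $\varphi(r)=r^m$, $m>1$, on smooth bounded domains, Constantin, Giacomoni and Warnault \cite{CGW} argue directly, by minimization and accretivity.

The $L^\ell-L^\infty$ estimate in \cite{CH} is proved in three stages: a level set energy inequality for mild solutions, a De Giorgi iteration modelled on \cite{CV,Porzio}, and an extrapolation from $L^{m+1}$ to $L^\ell$. Other routes to such estimates use Moser iteration \cite{dPQRV}, Sobolev inequalities and nonlinear interpolation \cite{CoH}, or, for $p=2$, Green functions \cite{BE} and symmetrization \cite{VV}.

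We reprove Theorems 1.1 and 1.2 of \cite{CH}. Apart from basic facts on $W^{s,p}$, the only tool we quote is the classical convergence theorem for the implicit Euler scheme. The results of \cite{CH} on strong solutions, H\"older continuity and extinction are not discussed.

\subsection{Main results}

A mild solution of \eqref{eq:P} is a limit of implicit Euler approximations, so the notion depends on the domain given to $(-\Delta_p)^s\varphi$. Collier and Hauer use (the closure of) the operator
\[
A_0=(-\Delta_p)^s_{|L^{1\cap\infty}}\varphi,
\]
whose domain requires $\varphi(u)\in L^{1\cap\infty}$. We use the operator $A\supseteq A_0$ for which $\varphi(u)$ need only lie in the energy space. Both are defined in Section~\ref{sec:operator}. Put $[w]^+=\max\{w,0\}$, $[w]^1=w$ and, for $\nu\in\{+,1\}$,
\[
[w,k]_\nu=\lim_{\lambda\downarrow0}\frac{\norm{[w+\lambda k]^\nu}_1-\norm{[w]^\nu}_1}{\lambda}.
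\]

\begin{theorem}[Well-posedness and comparison in $L^1$]\label{thm:1}
Assume \eqref{hyp:phi} and \eqref{hyp:f}.
\begin{enumerate}
\item[(1)] The domain $D(A_0)$ is dense in $L^1$.
\item[(2)] For all $u_0\in L^1$ and $g\in L^1(0,T;L^1)$, problem \eqref{eq:P} has a unique mild solution $u\in C([0,T];L^1)$. For $1\le q\le\infty$ and $0\le t\le T$,
\begin{equation}\label{eq:growth}
\norm{u(t)}_q\le e^{\omega t}\norm{u_0}_q+\int_0^te^{\omega(t-r)}\norm{g(r)}_q\dd r.
\end{equation}
\item[(3)] If $u,\hat u$ are the mild solutions with data $(u_0,g)$, $(\hat u_0,\hat g)$, then for $\nu\in\{+,1\}$ and $0\le t\le T$,
\begin{equation}\label{eq:comp}
\begin{split}
\norm{[u(t)-\hat u(t)]^\nu}_1&\le e^{\omega t}\norm{[u_0-\hat u_0]^\nu}_1\\
&\quad+\int_0^te^{\omega(t-r)}[u(r)-\hat u(r),g(r)-\hat g(r)]_\nu\dd r.
\end{split}
\end{equation}
\item[(4)] A mild solution with respect to $A_0$, if it exists, equals $u$. It does exist if $|\Omega|<\infty$ or if $\varphi(r)=O(|r|)$ as $r\to0$.
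\end{enumerate}
\end{theorem}

Statements (1)--(3) are those of \cite[Theorem 1.1]{CH}, where (1) is proved under an additional Sobolev regularity assumption on $\varphi$. Passing from $A_0$ to $A$ is our first correction. By (4) it changes nothing when $|\Omega|<\infty$, or when $\varphi$ is locally Lipschitz. It cannot be avoided in general: on $\Omega=\R$, mild solutions with respect to $A_0$ may fail to exist (Section~\ref{sec:ex1}). We do not determine all pairs $(\Omega,\varphi)$ for which $A_0$ suffices.

The proof follows the classical $L^1$ scheme of Brezis and Strauss \cite{BS} and Crandall and Liggett \cite{CL}, and is closest to \cite{CGW}. The density argument adapts the one in \cite{CH}. The regularity assumption disappears because we approximate $\varphi^{-1}(\xi)$, rather than $\xi$, for test functions $\xi$.

\medskip
For the second theorem let $\varphi(r)=r^m$ and set
\[
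n=m(p-1),\qquad\kappa=\frac{sp}{d}.
\]
If $|\Omega|<\infty$, any $\kappa\in(0,sp/d]$ may be used instead. Given $1\le\ell<\infty$, $1\le\rho\le\infty$ and $1<\psi\le\infty$, define
\begin{gather*}
a=n-1+\ell\kappa,\qquad\delta=\kappa\Big(1-\frac1\psi\Big)-\frac1\rho,\qquad b=\frac1\psi+n\Big(1-\frac1\psi\Big)+\ell\delta,\\
\Lambda(t)=e^{\omega t}\norm{u_0}_\ell+\int_0^te^{\omega(t-r)}\norm{g(r)}_\ell\dd r,\qquad G(t)=\norm{g}_{L^\psi(0,t;L^\rho)}.
\end{gather*}

\begin{theorem}[Global $L^\ell-L^\infty$ estimate]\label{thm:2}
Let $\varphi(r)=r^m$ with $m>0$, assume \eqref{hyp:f}, and suppose that $a>0$ and $\delta>0$. If $u_0\in L^1\cap L^\ell$ and $g\in L^1(0,T;L^1\cap L^\ell)\cap L^\psi(0,T;L^\rho)$, then the mild solution of \eqref{eq:P} satisfies
\begin{equation}\label{eq:main}
\norm{u(t)}_\infty\le C\max\Big\{\Big(\big(\tfrac1t+\omega\big)\Lambda(t)^{\ell\kappa}\Big)^{1/a},\ \Big(G(t)\Lambda(t)^{\ell\delta}\Big)^{1/b}\Big\}
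\end{equation}
for $0<t\le T$. The constant $C$ depends only on $d,s,p,m,\ell,\rho,\psi$, and also on $\kappa$ and $|\Omega|$ if $\kappa<sp/d$.
\end{theorem}

This contains the estimate of Collier and Hauer, which takes the following form.

\begin{corollary}\label{cor}
In Theorem~\ref{thm:2}, suppose also that $\ell<q:=m+1$ and $\rho\kappa\ge1-n$. Let $\beta_1,\beta_2\ge0$ and
\begin{gather*}
\alpha=\frac1{n-1+q\kappa},\quad\gamma=q\kappa\alpha,\quad\theta=1-\gamma\Big(1-\frac\ell q\Big),\quad\eta=\frac1{b+(q-\ell)\delta},\\
\cM(t)=\max\big\{e^{\omega\beta_1t}(\tfrac1t+\omega)^\alpha,\ e^{\omega\beta_2t}G(t)^\eta\big\}^{1/\gamma},\\
\cN(t)=\sup_{0<r\le t}\frac{\cM(r/2)\norm g_{L^1(r/2,r;L^q)}+e^{\omega\beta_2r/(2\gamma)}G(r)^{\eta/\gamma}}{\cM(r)^{1/\theta}\Lambda(r)^{\ell/(q\theta)}},
\end{gather*}
with $0/0=0$. Then, for $0<t\le T$,
\begin{equation}\label{eq:CH}
\norm{u(t)}_\infty\le C\,\cM(t)^{\gamma/\theta}\big(1+\cN(t)^\gamma\big)\Lambda(t)^{\ell\gamma/(q\theta)}.
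\end{equation}
\end{corollary}

In \cite[Theorem 1.2]{CH} one has $m\ge1$ and $\kappa=1-p/q_s$, where $q_s$ is a Sobolev exponent. The hypotheses there imply those of Corollary~\ref{cor}, the exponents $\alpha,\gamma,\theta,\eta$ are the same, and $\beta_1,\beta_2$ are particular nonnegative numbers. The other two corrections enter here.
\begin{itemize}
\item If $sp<d$, then $1-p/q_s=sp/d$. If $sp\ge d$, then $1-p/q_s<sp/d$, and with this value of $\kappa$ the estimate is false on $\R^d$ (Section~\ref{sec:ex2}). We prove it for $|\Omega|<\infty$, and we prove the estimate with $\kappa=sp/d$ for every $\Omega$.
\item In \cite{CH} the numerator of $\cN$ contains $G(r/2)$ in place of $G(r)$. That version is false (Section~\ref{sec:ex3}).
\end{itemize}

To prove Theorem~\ref{thm:2} we follow the largest average of $|u(t)|$ over sets of measure $V$. Diffusion drains such sets at a rate of order $V^{-\kappa}$. This allows $V$ to shrink to zero in finite time while the average stays under control, and at $V=0$ the average is the supremum.

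Several ingredients have a history. Integration over level sets and the use of mass concentration go back to Talenti \cite{Talenti} and Bandle \cite{Bandle}. They are combined with time discretization in \cite{VV} and applied directly to nonlocal energies by Ferone and Volzone \cite{FV1,FV2}. The kernel bound \eqref{eq:kernel} is a variant of a lemma of Savin and Valdinoci \cite{SV}; see \cite[Lemma 6.1]{DPV}. The use of a time-dependent norm is in the spirit of Gross \cite{Gross}. What we add is the one-step inequality of Lemma~\ref{lem:step} and its summation along a shrinking volume, which replace the three stages in \cite{CH}.

\section{Preliminaries}

\subsection{Fractional Sobolev spaces}

Write $Dv(x,y)=v(x)-v(y)$ and $\dd\mu=|x-y|^{-d-sp}\dd x\dd y$ on $\R^{2d}$, and put
\[
[v]=\norm{Dv}_{L^p(\mu)},\qquad\langle(-\Delta_p)^sv,\xi\rangle=\int(Dv)^{p-1}D\xi\dd\mu.
\]
A different normalization of $(-\Delta_p)^s$ only affects constants. Let $W_0^{s,p}$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^d)$. We use three standard facts.
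\begin{enumerate}
\item[(a)] If a bounded sequence in $W^{s,p}_0$ converges a.e., its limit lies in $W_0^{s,p}$, since this space is reflexive.
\item[(b)] If $v\in W_0^{s,p}$ and $\zeta$ is Lipschitz with $\zeta(0)=0$, then $\zeta(v)\in W_0^{s,p}$. For $v\in C_c^\infty(\Omega)$ one mollifies, and (a) gives the general case.
\item[(c)] If $\norm{v_k}_\infty+[v_k]$ is bounded, a subsequence converges a.e. This follows from the compactness of $W^{s,p}(B)\subset L^p(B)$ for balls $B$ \cite[Theorem 7.1]{DPV}.
\end{enumerate}
The maps
\[
S_\varepsilon(r)=\sign(r)\min\{(|r|-\varepsilon)^+,1/\varepsilon\},\qquad\sign0=0,
\]
are $1$-Lipschitz and tend to the identity as $\varepsilon\downarrow0$. By dominated convergence,
\begin{equation}\label{eq:cut}
[S_\varepsilon v-v]\to0\ \text{ if }[v]<\infty,\qquad\norm{S_\varepsilon v-v}_q\to0\ \text{ if }v\in L^q,\ q<\infty.
\end{equation}
Our test functions and our energy space are
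\begin{align*}
\T&=\{\xi\in W_0^{s,p}\cap L^\infty:\ |\{\xi\ne0\}|<\infty\},\\
\dot W&=\{v:\ [v]<\infty\text{ and }S_\varepsilon v\in\T\text{ for all }\varepsilon>0\}.
\end{align*}
The vector space $\T$ is stable under the compositions in (b). By (b) and \eqref{eq:cut}, $\dot W\cap L^p=W_0^{s,p}$.

\subsection{Nonlinear semigroups}

An operator $\mathcal A$ on a Banach space $X$ is \emph{accretive} if
\[
\norm{u-\hat u}\le\norm{u-\hat u+\lambda(\mathcal Au-\mathcal A\hat u)}\qquad\text{for all }\lambda>0,\ u,\hat u\in D(\mathcal A).
\]
An \emph{$\varepsilon$-approximate solution} of $u'+\mathcal Au=g$, $u(0)=u_0$, is a step function with value $U_0$ at $0$ and $U_i$ on $(t_{i-1},t_i]$, where $0=t_0<\dots<t_N=T$, $t_i-t_{i-1}\le\varepsilon$, and
\[
\frac{U_i-U_{i-1}}{t_i-t_{i-1}}+\mathcal AU_i=g_i,\qquad\norm{U_0-u_0}+\sum_i\int_{t_{i-1}}^{t_i}\norm{g-g_i}\dd r\le\varepsilon.
\]
A \emph{mild solution} is a function in $C([0,T];X)$ that is a uniform limit of $\varepsilon$-approximate solutions as $\varepsilon\to0$. The notion does not change if $\mathcal A$ is replaced by its closure or if $U_0=u_0$ is required, because small errors can be moved into the $g_i$. Mild solutions restrict to mild solutions on subintervals.

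\begin{theorem}[Crandall--Liggett, B\'enilan; see {\cite[Theorem 4.1]{Barbu}}]\label{thm:CL}
Let $\mathcal A+\omega I$ be accretive, $u_0\in\overline{D(\mathcal A)}$ and $g\in L^1(0,T;X)$. If $\varepsilon$-approximate solutions exist for every $\varepsilon>0$, then there is a unique mild solution, and they converge to it uniformly as $\varepsilon\to0$.
\end{theorem}

\subsection{The doubly nonlinear operator}\label{sec:operator}

For $u,w\in L^1$ we write $u\in D(A)$ and $Au=w$ if $\varphi(u)\in\dot W$ and
\begin{equation}\label{eq:weak}
\langle(-\Delta_p)^s\varphi(u),\xi\rangle=\int w\xi\dd x\qquad\text{for all }\xi\in\T.
\end{equation}
A \emph{mild solution of \eqref{eq:P}} is a mild solution for $\mathcal A=A+F$ in $X=L^1$.

The operator $A_0$ of \cite{CH} is defined by requiring $u\in L^1$, $\varphi(u)\in W_0^{s,p}\cap L^{1\cap\infty}$, $w\in L^{1\cap\infty}$, and \eqref{eq:weak} for all $\xi\in W_0^{s,p}\cap L^2$. Testing with $S_\varepsilon\xi$ and using \eqref{eq:cut}, we see that
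\begin{equation}\label{eq:A0}
A_0\text{ is the restriction of }A\text{ to }\{u\in D(A):\ \varphi(u),\,Au\in L^{1\cap\infty}\}.
\end{equation}

\section{Well-posedness and comparison}

We begin with an inequality of Kato type. It is used for accretivity, for the $L^q$ bounds, for comparison and for smoothing.

\begin{lemma}\label{lem:kato}
Let $u,\hat u\in D(A)$, $v=\varphi(u)$ and $\hat v=\varphi(\hat u)$. If $\zeta:\R\to\R$ is bounded and nondecreasing with $\zeta(0)=0$, then
\[
\int(Au-A\hat u)\,\zeta(v-\hat v)\dd x\ge\int\big((Dv)^{p-1}-(D\hat v)^{p-1}\big)\,D\big(\zeta(v-\hat v)\big)\dd\mu,
\]
and the integrand on the right is nonnegative.
\end{lemma}

\begin{proof}
Each factor on the right vanishes or has the sign of $Dv-D\hat v$. If $\zeta$ is Lipschitz, test \eqref{eq:weak} with $\xi=\zeta(S_\varepsilon v-S_\varepsilon\hat v)\in\T$. Since $|\xi|\le\sup|\zeta|$ and $|D\xi|\le\operatorname{Lip}(\zeta)(|Dv|+|D\hat v|)$, dominated convergence gives equality as $\varepsilon\downarrow0$.

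A general $\zeta$ is the pointwise limit of its piecewise linear interpolants on an increasing sequence of finite sets that contain $0$ and whose union is dense and contains all jump points. Apply dominated convergence on the left and Fatou's lemma on the right.
\end{proof}

Next we solve the stationary problem.

\begin{lemma}\label{lem:min}
Let $\beta$ be an increasing homeomorphism of $\R$ with $\beta(0)=0$, let $h>0$ and let $z\in L^{1\cap\infty}$. There is $v\in\dot W$ such that $\norm{\beta(v)}_q\le\norm z_q$ for $q=1,\infty$ and
\begin{equation}\label{eq:EL}
\int\beta(v)\xi\dd x+h\langle(-\Delta_p)^sv,\xi\rangle=\int z\xi\dd x\qquad\text{for all }\xi\in\T.
\end{equation}
\end{lemma}

\begin{proof}
Put $j(r)=\int_0^r\beta$ and, for bounded $v$,
\[
J(v)=\frac hp[v]^p+\int\big(j(v)-zv\big)\dd x\in(-\infty,\infty].
\]
Truncating $v\in\T$ to the compact interval $I=\{r:|\beta(r)|\le\norm z_\infty\}$ does not increase $J$. So $\inf_\T J$ is finite, and there is a minimizing sequence $v_k\in\T$ with values in $I$. Both $[v_k]$ and $\int j(v_k)$ are bounded. By (c) we may assume $v_k\to v$ a.e. Then $v$ takes values in $I$, and $J(v)\le\inf_\T J$ by Fatou's lemma and dominated convergence.

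For each $\varepsilon>0$, the bound on $\int j(v_k)$ bounds the measures of $\{|v_k|>\varepsilon\}$ and $\{|v|>\varepsilon\}$. Hence $(S_\varepsilon v_k)_k$ is bounded in $W_0^{s,p}$, and (a) gives $v\in\dot W$.

For $\xi\in\T$ we have $S_\varepsilon v+\xi\in\T$, so
\[
J(v)\le J(S_\varepsilon v+\xi)\to J(v+\xi)\qquad(\varepsilon\downarrow0).
\]
Here we used \eqref{eq:cut} and dominated convergence, noting that $j(S_\varepsilon v)\le j(v)$ and that $\{\xi\ne0\}$ has finite measure. Thus $t\mapsto J(v+t\xi)$ is minimal at $t=0$, which is \eqref{eq:EL}.

Finally, let $\xi$ be the truncation of $\varepsilon^{-1}S_\varepsilon v$ to $[-1,1]$. It is a nondecreasing function of $v$, so \eqref{eq:EL} gives $\int\beta(v)\xi\le\norm z_1$. As $\varepsilon\downarrow0$, Fatou's lemma yields $\norm{\beta(v)}_1\le\norm z_1$.
\end{proof}

Given $z\in L^{1\cap\infty}$, we apply this lemma with a homeomorphism $\beta$ such that
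\begin{equation}\label{eq:beta}
\beta=\varphi^{-1}\quad\text{on }\big[\varphi(-\norm z_\infty),\varphi(\norm z_\infty)\big].
\end{equation}
Then $\norm{\beta(v)}_\infty\le\norm z_\infty$ implies $\varphi(\beta(v))=v$. In particular, $\varphi$ need not be onto.

\begin{proposition}\label{prop:res}
The operator $A+F+\omega I$ is accretive in $L^1$. If $h>0$, $h\omega<1$ and $z\in L^{1\cap\infty}$, there is $u\in D(A)$ with
\begin{equation}\label{eq:res}
u+hAu+hF(u)=z,\qquad(1-h\omega)\norm u_q\le\norm z_q\quad(1\le q\le\infty).
\end{equation}
\end{proposition}

\begin{proof}
Since $\sign(v-\hat v)=\sign(u-\hat u)$, Lemma~\ref{lem:kato} gives
\[
\int(Au-A\hat u)\sign(u-\hat u)\dd x\ge0.
\]
So $A$ is accretive, and by \eqref{hyp:f} so is $A+F+\omega I$. By Lemma~\ref{lem:min} and \eqref{eq:beta}, the $L^1$-nonexpansive map $(I+hA)^{-1}$ is defined on $L^{1\cap\infty}$ and does not increase the $L^\infty$ norm. Hence
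\[
u\mapsto(I+hA)^{-1}(z-hF(u))
\]
is a strict $L^1$-contraction of the closed set $\{u\in L^1:(1-h\omega)\norm u_\infty\le\norm z_\infty\}$ into itself. Its fixed point solves the equation and satisfies the bound for $q=\infty$.

For $q<\infty$, multiply the equation by $\sign(u)|u|^{q-1}$, which is a bounded nondecreasing function of $\varphi(u)$. The term containing $A$ is nonnegative by Lemma~\ref{lem:kato} with $\hat u=0$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Density.} The functions $z\in C_c(\Omega)$ with $\xi:=\varphi(z)\in C_c^\infty(\Omega)$ are dense in $L^1$. Indeed, given $w\in C_c(\Omega)$, mollify $\varphi(w)$ and apply $\varphi^{-1}$. Fix such a $z$ and take $\beta$ as in \eqref{eq:beta}.

Let $v_h$ be given by Lemma~\ref{lem:min} for the homeomorphism $r\mapsto\beta(r)+hr$, and put $u_h=\beta(v_h)$. Then
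\[
\big\lVert\,|u_h|+h|v_h|\,\big\rVert_q\le\norm z_q\qquad(q=1,\infty).
\]
Hence $\varphi(u_h)=v_h\in L^{1\cap\infty}$, and $u_h\in D(A_0)$ by \eqref{eq:A0}. Testing the equation with $v_h-\xi$ and using convexity, we get
\begin{align*}
\int\big(\beta(v_h)-\beta(\xi)\big)(v_h-\xi)\dd x&=h\langle(-\Delta_p)^sv_h,\xi-v_h\rangle+h\int v_h(\xi-v_h)\dd x\\
&\le h\Big(\frac1p[\xi]^p+\frac12\norm\xi_2^2\Big).
\end{align*}
As $\beta$ is strictly increasing, $v_h\to\xi$ and $u_h\to z$ a.e.\ along a sequence $h\downarrow0$. Since $\norm{u_h}_1\le\norm z_1$, Fatou's lemma applied to $|u_h|+|z|-|u_h-z|$ gives $u_h\to z$ in $L^1$. This proves (1).

\emph{Existence and uniqueness.} Let $h=T/N$ with $h\omega<1$, and let $t_i=ih$. Let $U_0$ be the truncation of $u_0$ to $[-N,N]$, and let $g_i$ be the same truncation of the mean of $g$ over $(t_{i-1},t_i)$. These data converge to $u_0$ in $L^1$ and to $g$ in $L^1(0,T;L^1)$. Moreover, for $1\le q\le\infty$,
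\begin{equation}\label{eq:data}
\norm{U_0}_q\le\norm{u_0}_q,\qquad h\norm{g_i}_q\le\int_{t_{i-1}}^{t_i}\norm{g(r)}_q\dd r.
\end{equation}
Proposition~\ref{prop:res} provides $U_i\in D(A)\cap L^\infty$ with
\begin{equation}\label{eq:scheme}
U_i+hAU_i+hF(U_i)=U_{i-1}+hg_i\qquad(1\le i\le N).
\end{equation}
By Theorem~\ref{thm:CL} there is a unique mild solution $u$, and the step functions converge to it uniformly in $L^1$.

By \eqref{eq:res}, $(1-h\omega)\norm{U_i}_q\le\norm{U_{i-1}}_q+h\norm{g_i}_q$. Iterating and letting $N\to\infty$ gives \eqref{eq:growth}, by \eqref{eq:data} and the lower semicontinuity of $\norm\cdot_q$ on $L^1$. This proves (2).

\emph{Comparison.} For $\lambda>0$ put $Q_\lambda(w,k)=\lambda^{-1}\big(\norm{[w+\lambda k]^+}_1-\norm{[w]^+}_1\big)$. This function is Lipschitz on $L^1\times L^1$, and
\[
\int_{\{w>0\}}k\dd x\le Q_\lambda(w,k),\qquad|Q_\lambda(w,k)|\le\norm k_1.
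\]
Subtract the schemes \eqref{eq:scheme} for the two solutions, put $w_i=U_i-\hat U_i$, and integrate over $\{w_i>0\}$. Lemma~\ref{lem:kato}, with $\zeta$ the indicator of $(0,\infty)$, gives
\[
(1-h\omega)\norm{[w_i]^+}_1\le\norm{[w_{i-1}]^+}_1+hQ_\lambda(w_i,g_i-\hat g_i).
\]
Iterate, let $N\to\infty$, and then let $\lambda\downarrow0$ by dominated convergence. This is \eqref{eq:comp} for $\nu=+$. Adding the same inequality with the two solutions exchanged gives the case $\nu=1$.

\emph{The operator $A_0$.} Since $A_0\subseteq A$, the first claim of (4) follows from uniqueness. Under either hypothesis in (4), $U_i\in L^{1\cap\infty}$ implies $\varphi(U_i)\in L^{1\cap\infty}$. Also $AU_i\in L^{1\cap\infty}$ by \eqref{eq:scheme}. So \eqref{eq:scheme} is a scheme for $A_0$, by \eqref{eq:A0}.
\end{proof}

\section{$L^\ell-L^\infty$ regularization}

In this section the hypotheses of Theorem~\ref{thm:2} hold, and positive constants $c,C,C_i$ depend only on the quantities listed there. For $V>0$ define a norm on $L^1$ by
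\[
\norm u_{(V)}=\frac1V\sup\Big\{\int\chi|u|\dd x:\ 0\le\chi\le1,\ \int\chi\dd x\le V\Big\}.
\]
It is nonincreasing in $V$ and tends to $\norm u_\infty$ as $V\downarrow0$. For $1\le q\le\infty$ and $k\ge0$,
\begin{equation}\label{eq:norm}
\norm u_{(V)}\le V^{-1/q}\norm u_q,\qquad\norm u_{(V)}\le k+\frac1V\norm{(|u|-k)^+}_1.
\end{equation}
The next lemma says that one Euler step allows us to decrease $V$ at a controlled cost. Put $\sigma=1/\big((p-1)\max\{m,1\}\big)$.

\begin{lemma}\label{lem:step}
Let $u\in D(A)$, $h>0$, $M>0$ and $0<W<V$, and put $\lambda=(V/W-1)/h$. Then
\[
\norm u_{(W)}\le\norm{u+hAu}_{(V)}+Ch\lambda M\big(\lambda M^{1-n}V^\kappa\big)^\sigma+\frac{h\lambda}V\norm{(|u|-M)^+}_1.
\]
\end{lemma}

\begin{proof}
Let $k\ge0$ be the least number such that $E=\{|u|>k\}$ has measure at most $V$. Let $\chi=1$ on $E$ and $\chi=0$ on $\{|u|<k\}$. On $\{|u|=k\}$, let $\chi$ be a constant in $[0,1]$ chosen so that $\int\chi=V$ if $k>0$, and let $\chi=0$ there if $k=0$. In both cases
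\begin{equation}\label{eq:Y}
\int\chi|u|\dd x=kV+Y,\qquad Y:=\int_E(|u|-k)\dd x.
\end{equation}

We have $\int\chi\le V':=\min\{V,|\Omega|\}$. So $1-\chi$ has integral at least $V'$ over every ball of measure $2V'$. Centering the ball at $x$, we get
\begin{equation}\label{eq:kernel}
\int_{\R^d}\frac{1-\chi(y)}{|x-y|^{d+sp}}\dd y\ge c\,(V')^{-sp/d}\ge c\,V^{-\kappa}.
\end{equation}
The function $\chi\sign u$ is a nondecreasing function of $u^m$, so Lemma~\ref{lem:kato} applies to it with $\hat u=0$. For $x\in E$ and any $y$, the integrand in that lemma is at least
\[
(|u(x)|^m-k^m)^{p-1}(1-\chi(y)).
\]
Indeed, this expression vanishes if $y\in E$, and otherwise $|u(y)|\le k$. Discarding the points $x\notin E$ and using \eqref{eq:kernel}, we find
\[
\int\chi\sign(u)\,Au\dd x\ge cV^{-\kappa}\int_E(|u|^m-k^m)^{p-1}\dd x.
\]
Together with \eqref{eq:Y}, this gives
\[
V\norm{u+hAu}_{(V)}\ge kV+Y+chV^{-\kappa}\int_E(|u|^m-k^m)^{p-1}\dd x.
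\]
On the other hand, $\norm u_{(W)}\le k+Y/W$ by \eqref{eq:norm}, and $1/W-1/V=h\lambda/V$. Therefore
\begin{equation}\label{eq:diff}
\norm u_{(W)}-\norm{u+hAu}_{(V)}\le\frac hV\int_E\Phi(|u|,k)\dd x,
\end{equation}
where $\Phi(r,k)=\lambda(r-k)-cV^{-\kappa}(r^m-k^m)^{p-1}$.

It remains to bound $\Phi$. Let $0\le k\le r\le M$ and $y=(r-k)/M\in[0,1]$. We have $r^m-k^m\ge(r-k)^m$ if $m\ge1$, and $r^m-k^m\ge mM^{m-1}(r-k)$ if $m<1$. Hence
\[
\Phi(r,k)\le\lambda My-cV^{-\kappa}M^ny^{1/\sigma}.
\]
Since $y\le1$, the right side is negative unless $y\le C(\lambda M^{1-n}V^\kappa)^\sigma$. Thus
\[
\Phi(r,k)\le C\lambda M(\lambda M^{1-n}V^\kappa)^\sigma.
\]
For arbitrary $r\ge k\ge0$ we use $\Phi(r,k)\le\Phi(\min\{r,M\},\min\{k,M\})+\lambda(r-M)^+$. Inserting these bounds in \eqref{eq:diff} and recalling that $|E|\le V$ proves the lemma.
\end{proof}

We now sum this inequality while the volume shrinks to zero.

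\begin{proposition}\label{prop:window}
Let $0<\tau\le t\le T$ and $M>0$, and suppose that the mild solution satisfies $\norm{u(r)}_\infty\le M$ for $t-\tau\le r\le t$. Then, for every $V>0$,
\begin{equation}\label{eq:window}
\begin{split}
\norm{u(t)}_\infty&\le V^{-1/\ell}\Lambda(t)+CM\Big(\frac{M^{1-n}V^\kappa}\tau\Big)^\sigma\\
&\quad+\omega\tau M+C\tau^{1-1/\psi}V^{-1/\rho}G(t).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Since $\delta>0$, we can fix $\vartheta$ with $\vartheta\kappa>1$ and $\vartheta/\rho<1-1/\psi$. Put
\[
V(r)=V\cdot\Big(\frac{t-r}\tau\Big)^\vartheta\qquad(t-\tau\le r<t).
\]
Fix $t'\in(t-\tau,t)$ and run the scheme \eqref{eq:scheme} on $[t-\tau,t']$ with initial value $u(t-\tau)$. Write $V_i=V(t_i)\ge V(t')>0$. As $N\to\infty$, uniformly in $i$,
\begin{gather*}
\lambda_i:=\frac{V_{i-1}/V_i-1}h=\frac\vartheta{t-t_i}+o(1),\\
\norm{(|U_i|-M)^+}_1\le\norm{U_i-u(t_i)}_1=o(1).
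\end{gather*}
In particular, $\norm{F(U_i)}_{(V_{i-1})}\le\omega M+o(1)$ by \eqref{eq:norm}. We have $U_i+hAU_i=U_{i-1}+hg_i-hF(U_i)$. So Lemma~\ref{lem:step}, with the volumes $V_i<V_{i-1}$, gives
\begin{align*}
\norm{U_i}_{(V_i)}\le\norm{U_{i-1}}_{(V_{i-1})}+h\Big(&V_{i-1}^{-1/\rho}\norm{g_i}_\rho+\omega M\\
&+C\lambda_iM\big(\lambda_iM^{1-n}V_{i-1}^\kappa\big)^\sigma+o(1)\Big).
\end{align*}
Sum over $i$ and let $N\to\infty$. By \eqref{eq:data}, \eqref{eq:norm} and \eqref{eq:growth},
\begin{align*}
\norm{u(t')}_{(V(t'))}&\le V^{-1/\ell}\Lambda(t)+\omega\tau M+\int_{t-\tau}^tV(r)^{-1/\rho}\norm{g(r)}_\rho\dd r\\
&\quad+CM\int_{t-\tau}^t\Big(\frac{M^{1-n}V(r)^\kappa}{t-r}\Big)^\sigma\frac{\dd r}{t-r}.
\end{align*}
By H\"older's inequality and $\vartheta/\rho<1-1/\psi$, the first integral is at most $C\tau^{1-1/\psi}V^{-1/\rho}G(t)$. Since $\vartheta\kappa>1$, the second equals $C(M^{1-n}V^\kappa/\tau)^\sigma$.

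For fixed $W>0$ and $t'$ close to $t$, the left side is at least $\norm{u(t')}_{(W)}$. Let $t'\uparrow t$, using the continuity of $u$ in $L^1$, and then let $W\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Truncating $u_0$ and $g$ does not increase $\Lambda$ or $G$, and by \eqref{eq:comp} the corresponding solutions converge to $u$ in $C([0,T];L^1)$. So we may assume that the data are bounded. Then $u$ is bounded, by \eqref{eq:growth}.

Fix $t_*\in(0,T]$ and write $\Lambda=\Lambda(t_*)$, $G=G(t_*)$. We may assume $\Lambda>0$. Let $\varepsilon=2^{-3-1/a}$. For $0<t\le t_*$ put
\begin{gather*}
K(t)=C_*\max\Big\{\big((\tfrac1t+\omega)\Lambda^{\ell\kappa}\big)^{1/a},\ \big(G\Lambda^{\ell\delta}\big)^{1/b}\Big\},\\
M=\max\Big\{K(t),\ \sup_{t/2\le r\le t}\norm{u(r)}_\infty\Big\},
\end{gather*}
where $C_*$ is chosen below. We take
\[
V=\Big(\frac\Lambda{\varepsilon M}\Big)^\ell,\qquad\tau=C_1M^{1-n}V^\kappa=C_2\Lambda^{\ell\kappa}M^{-a},
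\]
with $C_1$ so large that the first two terms on the right of \eqref{eq:window} are each at most $\varepsilon M$. The last term is then at most $C_3G\Lambda^{\ell\delta}M^{1-b}$. Since $M\ge K(t)$ and $a,b>0$, a large enough $C_*$ ensures that
\[
\tau\big(\tfrac1t+\omega\big)\le\varepsilon,\qquad C_3G\Lambda^{\ell\delta}M^{-b}\le\varepsilon.
\]
In particular $\tau\le t/2$, so Proposition~\ref{prop:window} applies and gives $\norm{u(t)}_\infty\le4\varepsilon M$.

The number $R=\sup_{0<t\le t_*}\norm{u(t)}_\infty/K(t)$ is finite. Since $K(r)\le2^{1/a}K(t)$ for $t/2\le r\le t$, we have $M\le2^{1/a}\max\{1,R\}K(t)$. Hence $R\le\frac12\max\{1,R\}$, so $R\le\frac12$. Taking $t=t_*$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
One has $\theta=a\alpha$ and $\ell\gamma/(q\theta)=\ell\kappa/a$. So the right side of \eqref{eq:CH}, without $C$, dominates each of
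\[
\big((\tfrac1t+\omega)\Lambda^{\ell\kappa}\big)^{1/a},\qquad P:=G^{\eta/\theta}\Lambda^{\ell\kappa/a},\qquad G^\eta,
\]
where $\Lambda=\Lambda(t)$ and $G=G(t)$. For the last one, take $r=t$ in the definition of $\cN$.

Put $w=\delta a/(\kappa b)$. Since $\kappa b-\delta a=\kappa+(n-1)/\rho\ge0$, we have $0<w\le1$. Using $1/\theta=1+(q-\ell)\kappa/a$ and $1/\eta=b+(q-\ell)\delta$, we obtain
\[
\big(G\Lambda^{\ell\delta}\big)^{1/b}=P^w(G^\eta)^{1-w}\le\max\{P,G^\eta\}.
\]
Thus \eqref{eq:main} implies \eqref{eq:CH}.
\end{proof}

\section{Necessity of the corrections}

The proofs above do not depend on this section.

\subsection{The operator $A_0$ is too small}\label{sec:ex1}

Take $\Omega=\R$, $p=2$, $s=1/4$, $\varphi(r)=r^{1/3}$, $f=g=0$, and $u_0\in L^{1\cap\infty}$ with $\int u_0\ne0$. This $\varphi$ satisfies the regularity assumption of \cite[Theorem 1.1(1)]{CH}.

If $w=A_0u$, then the Fourier transforms of the integrable functions $w$ and $v=\varphi(u)$ are continuous and satisfy $\widehat w(y)=c|y|^{1/2}\widehat v(y)$. Hence $\int w=0$, and every mild solution with respect to $A_0$ conserves $\int u(t)$.

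However, the mild solution of Theorem~\ref{thm:1} vanishes in finite time, as is known for very fast diffusion \cite{dPQRV}. To see this, multiply \eqref{eq:scheme} by $U_i^{1/3}$. Apply Lemma~\ref{lem:kato} and the Sobolev inequality $\norm v_4\le C[v]$ \cite[Theorem 6.5]{DPV}, which extends to $\dot W$ by \eqref{eq:cut}. For $x_i=\norm{U_i}_{4/3}$ we obtain
\[
x_i+chx_i^{1/3}\le x_{i-1}.
\]
So $\norm{u(t)}_{4/3}$ is bounded by the solution of $x'=-cx^{1/3}$, $x(0)=\norm{u_0}_{4/3}$, which reaches $0$ in finite time. By Theorem~\ref{thm:1}(4), no mild solution with respect to $A_0$ exists for large $T$.

\subsection{The exponent for $sp\ge d$}\label{sec:ex2}

Let $\Omega=\R^d$ and $f=g=0$, and suppose that \eqref{eq:CH} holds with some $\kappa<sp/d$. Letting $\omega\downarrow0$ gives
\[
\norm{u(t)}_\infty\le Ct^{-1/a}\norm{u_0}_\ell^{\ell\kappa/a}.
\]
Apply this to the solution $u(x/R,t/R^{sp})$ at time $R^{sp}t$. The left side is unchanged, while the right side is multiplied by $R^{(d\kappa-sp)/a}$. Letting $R\to\infty$ forces $u(t)=0$ for all $t>0$, which is impossible if $u_0\ne0$.

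\subsection{The time interval in $\cN$}\label{sec:ex3}

Let $m=\ell=1$, $p=2$, $2s<d$, $f=0$, $T>2$ and $\omega=1/T$. Then $\gamma=1$, $\theta=1/2$, and $\beta_1=\beta_2=0$ in \cite{CH}. Fix $0\le w\in C_c^\infty(\Omega)$, $w\ne0$. Let $u_0=\varepsilon w$, and let $g(t)=\varepsilon w$ for $T-1<t<T$ and $g(t)=0$ otherwise. By Duhamel's formula and positivity, $\norm{u(T)}_\infty\ge c\varepsilon$ with $c$ independent of $T$.

On $(0,T]$, $\Lambda$ is comparable to $\varepsilon$, and $\cM(r)=(1/r+1/T)^\alpha$ if $\varepsilon$ is small in terms of $T$. Suppose $G(r)$ is replaced by $G(r/2)$ in $\cN$. This term vanishes for all $r\le T$, and the other term in the numerator vanishes for $r\le T-1$. Hence $\cN(T)\le CT^\alpha$, and \eqref{eq:CH} would give $c\varepsilon\le CT^{-\alpha}\varepsilon$. This is false for large $T$.

\begin{thebibliography}{99}

\bibitem{Bandle} C.~Bandle, On symmetrizations in parabolic equations, J. Analyse Math. 30 (1976) 98--112.

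\bibitem{Barbu} V.~Barbu, Nonlinear Differential Equations of Monotone Types in Banach Spaces, Springer, New York, 2010.

\bibitem{BC} Ph.~B\'enilan, M.~G.~Crandall, Completely accretive operators, in: Semigroup Theory and Evolution Equations, Dekker, New York, 1991, 41--75.

\bibitem{BE} M.~Bonforte, J.~Endal, Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities, arXiv:2205.06850.

\bibitem{BS} H.~Brezis, W.~A.~Strauss, Semi-linear second-order elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973) 565--590.

\bibitem{CV} L.~Caffarelli, A.~Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, Ann. of Math. 171 (2010) 1903--1930.

\bibitem{CH} T.~A.~Collier, D.~Hauer, A doubly nonlinear evolution problem involving the fractional $p$-Laplacian, arXiv:2110.13401.

\bibitem{CGW} L.~Constantin, J.~Giacomoni, G.~Warnault, Existence and global behaviour of solutions of a parabolic problem involving the fractional $p$-Laplacian in porous medium, arXiv:2411.14260.

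\bibitem{CoH} T.~Coulhon, D.~Hauer, Regularisation effects of nonlinear semigroups, arXiv:1604.08737.

\bibitem{CL} M.~G.~Crandall, T.~M.~Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, Amer. J. Math. 93 (1971) 265--298.

\bibitem{dPQRV} A.~de Pablo, F.~Quir\'os, A.~Rodr\'iguez, J.~L.~V\'azquez, A general fractional porous medium equation, Comm. Pure Appl. Math. 65 (2012) 1242--1284.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci, E.~Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, Bull. Sci. Math. 136 (2012) 521--573.

\bibitem{FV1} V.~Ferone, B.~Volzone, Symmetrization for fractional elliptic problems: a direct approach, arXiv:2007.13195.

\bibitem{FV2} V.~Ferone, B.~Volzone, Symmetrization for fractional nonlinear elliptic problems, arXiv:2205.05780.

\bibitem{GGM} J.~Giacomoni, A.~Gouasmia, A.~Mokrane, Existence and global behavior of weak solutions to a doubly nonlinear evolution fractional $p$-Laplacian equation, Electron. J. Differential Equations 2021, No.~09, 1--37.

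\bibitem{Gross} L.~Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975) 1061--1083.

\bibitem{MRT} J.~M.~Maz\'on, J.~D.~Rossi, J.~Toledo, Fractional $p$-Laplacian evolution equations, J. Math. Pures Appl. 105 (2016) 810--844.

\bibitem{Porzio} M.~M.~Porzio, On decay estimates, J. Evol. Equ. 9 (2009) 561--591.

\bibitem{SV} O.~Savin, E.~Valdinoci, Density estimates for a nonlocal variational model via the Sobolev inequality, SIAM J. Math. Anal. 43 (2011) 2675--2687.

\bibitem{Talenti} G.~Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976) 697--718.

\bibitem{VV} J.~L.~V\'azquez, B.~Volzone, Symmetrization for linear and nonlinear fractional parabolic equations of porous medium type, arXiv:1303.2970.

\end{thebibliography}

\end{document}
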